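# Robust Clustering Oracles down to the Sublinear-Time Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A clustering oracle reads a small part of a graph and then answers cluster-membership queries in sublinear time. Known oracles that tolerate adversarial edges need clusters that are almost disconnected from one another. We determine how weak the clusters may be in the sparse stochastic block model with average degree $d$, second eigenvalue $\lambda$ and any fixed number of communities.

Suppose that $d\lambda^4>1$, and put $\beta=\log_d(d\lambda^4)$. For every $t\in(0,1/2]$ and $\delta>0$, we give an oracle with query time $\tilde O(n^t)$ and preprocessing time $O(n^{1-\beta t+\delta})$. It achieves weak recovery after an adversary has inserted or deleted $\varepsilon n$ arbitrary edges, where $\varepsilon>0$ is independent of $n$. We also prove that, even without an adversary, the exponent $1-\beta t$ cannot be lowered, and that no polynomial saving is possible when $d\lambda^4\le1$.

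The main tool is a local pruning procedure, driven by collisions of random walks. It suppresses the spurious eigenvalues created by the adversary at almost no cost beyond that of exploring a ball.

## 1 Introduction

Many applications of graph clustering need the clusters of only a few vertices of a very large graph. A *clustering oracle* serves this purpose. It inspects a sublinear part of the graph once, and then reports the cluster of any given vertex in sublinear time, consistently with one partition. Since data contain errors, the oracle should keep working when some edges are wrong.

Peng [Pen20] introduced *robust* clustering oracles, building on the noisy expanders of Kale, Peres and Seshadhri [KPS13]. That oracle tolerates adversarial changes inside clusters, provided that only an $O(1/\log n)$ fraction of the edges run between clusters. Later oracles [GKLMS21, KKW26] allow a small constant fraction of crossing edges, but are not designed for an adversary.

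The two kinds of noise are hard to handle together. Informative walks have logarithmic length, so almost all of them meet a corrupted edge. Weak clusters leave only a polynomially small trace in the walk statistics, and planted dense spots can drown it. This leads to our question: *How weak can the clusters be for a robust oracle to exist, and how much time does robustness cost?*

We answer it in the sparse stochastic block model, the standard setting in which such questions have exact answers. Robust oracles with polynomial savings exist exactly when $d\lambda^4>1$. For all query times up to $\sqrt n$, robustness costs arbitrarily little in the exponent.

### 1.1 Basic Definitions

Fix $k\ge2$, $d>1$ and $\lambda\ge-1/(k-1)$ with $0<|\lambda|<1$. Let $\mathbf v_a\in\mathbb R^{k-1}$, $a\in\mathbb Z_k$, satisfy $\langle\mathbf v_a,\mathbf v_b\rangle=k\mathbf 1[a=b]-1$. Put
$$\mu=d\lambda,\qquad \beta=\log_d(d\lambda^4)<1 .$$

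**Definition 1.1 (Block model).** Each vertex $x\in V=[n]$ gets an independent uniform label $\sigma(x)\in\mathbb Z_k$. Each pair $xy$ is then an edge of $G^*$, independently, with probability $\frac dn(1+\lambda\langle\mathbf v_{\sigma(x)},\mathbf v_{\sigma(y)}\rangle)$.

**Definition 1.2 (Perturbation).** An adversary who sees $G^*$ and $\sigma$ inserts or deletes at most $\varepsilon n$ edges. The result $G$ is an *$\varepsilon$-perturbation* of $G^*$. The changes may be inside or between communities, and degrees are unrestricted.

A *probe* returns the degree or the $i$-th neighbor of a vertex of $G$.

### 1.2 Problem Formalizations and Main Results

An oracle knows $n,k,d,\lambda$ and has a read-only random tape, hidden from the adversary. After preprocessing, it answers queries $\mathrm{SameCluster}(x,y)\in\{0,1\}$, possibly with more probes. Answers do not depend on earlier queries. Its *advantage* is
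$$\mathrm{adv}=\frac1{n^2}\sum_{x,y}\mathrm{SameCluster}(x,y)\,\langle\mathbf v_{\sigma(x)},\mathbf v_{\sigma(y)}\rangle .$$
If the answers come from a partition $\{P_i\}$, then $\mathrm{adv}=\sum_i\|\frac1n\sum_{x\in P_i}\mathbf v_{\sigma(x)}\|^2$. Constant advantage then means *weak recovery*: the partition is correlated with the communities.

**Theorem 1.3 (Robust Clustering Oracle).** *Let $d\lambda^4>1$. There is $c>0$ such that for every $t\in(0,1/2]$ and $\delta>0$ there are $\varepsilon>0$ and an oracle with the following properties. Against every adversary making $\varepsilon n$ changes, with probability $1-o(1)$:*

1. *preprocessing takes time $O(n^{1-\beta t+\delta})$;*
2. *each query takes time $\tilde O(n^t)$;*
3. *the answers come from one partition $V=P_1\cup P_2$, and $\mathrm{adv}\ge c$.*

**Theorem 1.4 (Lower Bound).** *Let $p,t\ge0$ satisfy $\max(p,t)+t\max(\beta,0)<1$. Every oracle that makes at most $n^p$ probes in preprocessing and $n^t$ per query has $\mathrm{adv}\to0$ in probability, even if $G=G^*$.*

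For example, with two communities, the fraction of crossing edges can be any constant below $\frac12-\frac12d^{-1/4}$. Theorem 1.3 gives only weak recovery, and we do not optimize $c$ or $\varepsilon$.

**Local spectral features.** The oracle rests on a theorem about worst-case graphs. It says that the part of the spectrum above $\tau$ can be captured by few, locally computable features, despite corruption.

**Theorem 1.5 (Local Spectral Features).** *Fix constants $D\in\mathbb N$, $\rho\ge\sqrt D$, $\epsilon\in(0,1)$ and $\tau$ with $\tau^4\ge4D\rho^4$, and let $1\le r\le\log n$. Let $A$ be the adjacency matrix of a multigraph on $V$ with degrees at most $D$, whose rows can be listed in constant time. Suppose there is an unknown set $B$, $|B|\le\epsilon n$, such that*
$$\|Ax\|\le\rho\|x\|\quad\text{whenever $x$ vanishes on $B$ and has at most $D^{2r}$ nonzero entries.}\tag{1}$$
*Put $m=\lceil n(4\rho^4/\tau^4)^r\rceil$. A randomized algorithm builds, in time $\tilde O(m(4D)^r)$, a map $\psi:V\to\mathbb R^{\tilde O(m)}$ with $\|\psi(x)\|\le1$, such that:*

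1. *the nonzero entries of any $\psi(x)$ can be listed in time $\tilde O((4D)^r)$;*
2. *for each $f\in[-1,1]^V$, with probability at least $0.9$ there is $\alpha$ with $\|\alpha\|^2=\tilde O(m)$ and*
$$\frac1n\sum_x\big(\langle\psi(x),\alpha\rangle-(Af)(x)\big)^2=O(\tau^2+D^7\epsilon).$$

*The constant in the last bound is absolute. The time and dimension bounds hold with probability $1-n^{-\Omega(1)}$.*

### 1.3 Our Techniques

We work with a constant power of the graph, so that losing a constant factor per step is harmless. The adversary can create linearly many spurious eigenvalues, at all size scales. Checking every vertex of a walk at every scale would multiply the running time by a polynomial, which is unaffordable near the threshold.

Instead we build nested sets $V=V_0\supseteq V_1\supseteq\dots\supseteq V_r$. A walk needs to lie in $V_h$ only when it has $h$ steps left. Membership in $V_h$ costs about $D^h$ to decide, and a ball of radius $r$ has only $D^{r-h}$ vertices at which this is needed. Three observations make the scheme work.

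- **Collisions give the right pruning rule.** We delete a vertex if two sampled walks from it collide. This controls a fourth-moment norm of the walk operator, and all deletions can be charged to corrupted vertices.
- **Walks can be checked lazily.** Only walks that are about to collide need checking. Their number falls at the rate at which the cost of a check rises.
- **Nested pruning cannot cancel the signal.** This follows from a log-convexity inequality.

We then search the span of the features for a bounded function that predicts held-out edges. For the lower bound, we use a hypercontractive supermartingale to handle adaptivity.

### 1.4 Other Related Work

With full access to the graph, weak recovery is possible in polynomial time when $d\lambda^2>1$ [Mas14, MNS18, BLM18]. It remains possible under corruptions [DdNS21, MRW24]; see [HHMRS26] for optimal accuracy. These algorithms read the whole graph. To our knowledge, Theorem 1.3 is the first sublinear-time algorithm for robust recovery with weak communities.

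For clusterable graphs with outer conductance $\phi_{\rm out}$, [CKKMP18] prove an $n^{1/2+\Omega(\phi_{\rm out})}$ lower bound, and [GKLMS21, KKW26] give preprocessing–query trade-offs without an adversary. The recent preprint [WX26] appears to locate the same threshold as ours for a problem without an adversary. We have not compared the statements in detail, and claim no priority for the value of the threshold. Theorem 1.4 is included because we need the whole trade-off curve.

Several ideas are borrowed. Collision tests go back to [GR00]. Charging deletions to corrupted points is the filtering principle of robust statistics, used for block models in [MRW24]. Sampling columns is Maurey's empirical method. Martingales are used for adaptive Fourier bounds in [GTW21], and held-out edges turn recovery into testing in [DHSS25].

**Organization of the paper.** Section 2 has preliminaries. Section 3 derives Theorem 1.3 from Theorem 1.5, which is proved in Section 4. Section 5 proves Theorem 1.4, and Section 6 concludes.

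## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. The function $\mathrm{clip}$ truncates to $[-1,1]$, and "whp" means with probability $1-o(1)$. Arithmetic has unit cost. Put $\chi(x)=\langle\mathbf v_{\sigma(x)},\mathbf v_0\rangle$.

The *broadcast tree* is the Poisson$(d)$ Galton–Watson tree with a uniform root label. A child of a vertex labeled $a$ has label $b$ with probability $(1+\lambda\langle\mathbf v_a,\mathbf v_b\rangle)/k$. Given the tree, $\mathbb E[\chi(x)\chi(y)]=(k-1)\lambda^{\mathrm{dist}(x,y)}$.

We use the standard *local convergence* of $G^*$ to this tree (see [BLM18]). Take a function of the labeled ball of fixed radius, with independent marks on vertices and edges, that is bounded by a polynomial in the size of the ball. Its average over the vertices of $G^*$ converges in probability to its expectation on the tree. Also, whp only $o(n)$ vertices are within bounded distance of a cycle of bounded length.

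**Lemma 2.1.**

1. *Let $S_j$ be level $j$ of the tree. Then $|S_j|/d^j$ has exponential tails, uniformly in $j$. If $\mu^2>d$, so does $z_j=\mu^{-j}\sum_{y\in S_j}\chi(y)$.*
2. *For fixed $R$, whp every $X\subseteq V$ has $O(d^R\sqrt{|X|n})$ vertices within distance $R$ in $G^*$.*
3. *For fixed $\eta,\theta>0$, whp every subgraph of $G^*$ on $s\le n^{1-\eta}$ vertices has at most $(1+\theta)s$ edges.*

*Proof.* (1) We show by induction that $\log\mathbb E[e^{sz_j}\mid\text{root label}]\le s\chi(\text{root})+Cs^2$ for $|s|\le1/C$. The Poisson formula bounds the left side at level $j+1$ by $d\,\mathbb E[e^u-1]$, where $u=s\chi(\text{child})/\mu+Cs^2/\mu^2$. Since $e^u-1\le u+u^2$, this is at most $s\chi(\text{root})+\frac d{\mu^2}(C+(k+1)^2)s^2$. The induction closes for large $C$. For $|S_j|$, replace $\chi$ by $1$ and $\mu$ by $d$.

(2) By (1) and local convergence, the mean squared size of a ball is $O(d^{2R})$. Apply Cauchy–Schwarz.

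(3) The expected number of subgraphs with $s$ vertices and $\lceil(1+\theta)s\rceil$ edges is at most $(O(1)(s/n)^\theta)^s$. Sum over $s$. ∎

The next lemma combines known tools [AK16, CW04]. Appendix A has the proof.

**Lemma 2.2.** *Fix $\gamma\in(0,1/2)$. Let $C$ be a symmetric $N\times N$ matrix with $\|C\|\le1$, and suppose $z^\top Cz\ge\gamma N$ for some $z\in[-1,1]^N$. With $\mathrm{polylog}\,N$ multiplications by $C$ and $\tilde O(N)$ further time, one can whp find $w\in[-1,1]^N$ with $w^\top Cw=\Omega(\gamma N/\log(1/\gamma))$. The products may have error $e^{-\mathrm{polylog}\,N}$.*

## 3 Robust Clustering Oracle

Fix $d_1\in(1,d)$ with $d_1\lambda^4>1$, and let $d_2=d-d_1$. We choose, in this order:

- a large even $\ell$, depending only on $k,d,\lambda$;
- a large even $L\ge\ell^3$, depending also on $\delta$;
- a small $\varepsilon$.

In this section, constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $\ell$ or $L$ unless subscripted. A quantity is *negligible* if it is $e^{-\Omega(\ell^2)}$. Put $\Delta=\ell^2$ and $a=e^{\ell^{3/2}}$. A negligible quantity stays negligible when multiplied by $a$ or $\Delta^\ell$.

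**The power graph.** A vertex is *tame* if, for each $j\le L$, at most $L^2d^j$ paths of length $j$ start at it in $G$. Let $A(x,y)$ count the paths of length $L$ from $x$ to $y$ whose vertices are all tame. Tameness can be checked in constant time, by stopping once a count is exceeded. Hence rows of $A$ can be listed in constant time. Put
$$D=\lceil L^2d^L\rceil,\quad \rho=3L^3d^{L/2},\quad \tau=e^{-\ell^2}|\mu|^L,\quad r=\Big\lfloor\frac{t\log n}{\log 4D}\Big\rfloor .$$
Since $d\lambda^4>1$, we have $\tau^4\ge4D\rho^4$ for large $L$.

**The validator.** Using the tape, call each pair of vertices a *training* pair with probability $d_1/d$, and a *test* pair otherwise. Make each vertex a *center* with probability $d_1^{-\ell}$.

Suppose that all vertices within distance $\ell$ of $u$ have degree at most $\Delta$, and that exactly one center is at distance $\ell$ from $u$ in the graph of training edges. Then let $\pi(u)$ be this center. Otherwise let $\pi(u)=\bot$. All functions and features are zero at $\bot$. Each vertex has at most $\Delta^\ell$ preimages under $\pi$.

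With $A_{\rm test}$ the adjacency matrix of the test edges of $G$, define
$$\Psi(g)=\frac1n\sum_{u,u'}g(\pi(u))g(\pi(u'))\Big(A_{\rm test}(u,u')-\frac{d_2}n\Big),\qquad \mathrm{cor}(g)=\frac1n\sum_ug(\pi(u))\mathbf v_{\sigma(u)} .$$

We have $\Psi(g)=\mathbb E[\xi\,g(X)g(X')]$ for the following random *triple* $(\xi,X,X')$, which is drawn in constant time. Pick $u$ uniformly, and do one of the following with probability $1/2$ each.

- Pick $i\in[\Delta]$ uniformly. If the $i$-th edge at $u$ exists and is a test edge $uu'$, output $(2\Delta,\pi(u),\pi(u'))$. Otherwise output $(0,\bot,\bot)$.
- Pick $u'$ uniformly, and output $(-2d_2,\pi(u),\pi(u'))$.

Each of $X,X'$ equals any given vertex with probability at most $\Delta^\ell/n$.

> **The preprocessing phase.**
> 1. Build the map $\psi$ of Theorem 1.5 for $A$.
> 2. Draw $N=\tilde O(m)$ triples, where $N$ exceeds the dimension of $\psi$ and the bound on $\|\alpha\|^2$ by a factor $\log n$. Let $F$ have the $2N$ rows $\psi(X_i),\psi(X_i')$. Let $R=(I+FF^\top)^{-1}$, and let $Q$ be the symmetric matrix with $w^\top Qw=\mathrm{sgn}(\lambda)\sum_i\xi_iw_iw_i'$.
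> 3. Apply Lemma 2.2 to $(Q-aR)/(2a)$, obtaining $w$. Let $g(x)=\mathrm{clip}\langle\psi(x),F^\top Rw\rangle$.
> 4. Repeat steps 1–3 independently $\lceil\log n\rceil$ times. Keep the $g$ with the largest value of $\mathrm{sgn}(\lambda)\sum_i\xi_ig(X_i)g(X_i')$.
>
> **The query phase.** Put $u$ in $P_1$ with probability $(1+g(\pi(u)))/2$, using the tape at $u$, and in $P_2$ otherwise. Answer SameCluster accordingly.

### 3.1 The Analysis of the Robust Clustering Oracle

Let $z(x)=\mu^{-L}\sum_y\chi(y)$, where $y$ ranges over the vertices at distance $L$ from $x$ in $G^*$. Let $\bar z=\mathrm{clip}(z/\ell^2)$. By Lemma 2.1(1) and local convergence, $\frac1n\|z/\ell^2-\bar z\|^2$ is whp negligible.

**Lemma 3.1.** *Whp, $A$ satisfies (1) for a set $B$ of size $O_L(\sqrt\varepsilon)n$.*

*Proof.* Let $B$ consist of the vertices within $G^*$-distance $L$ of an endpoint of a changed edge, or of a cycle of length at most $4L+2$. Lemma 2.1(2) bounds its size.

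Take $x$ as in (1). We may assume $x\ge0$. Let $H$ be the union of the tame paths of length $L$ that start in the support of $x$. Then $H$ is a subgraph of $G^*$ of girth above $4L+2$. It has $O_L(D^{2r})$ vertices, and $D^{2r}\le n16^{-r}=n^{1-\Omega_{L,t}(1)}$.

A subgraph of $H$ with $s$ vertices and $e$ edges is a forest if $s\le4L+2$. Otherwise $e\le(1+\frac1{4L})s$ by Lemma 2.1(3). In both cases $2Le\le(2L+1)(s-1)$.

By the Nash-Williams theorem [NW64], a multigraph splits into $b$ forests if every $s\ge1$ vertices span at most $b(s-1)$ edges. Apply this to $H$ with each edge repeated $2L$ times. We get $2L+1$ forests, and each edge is missing from only one. So each path of length $L$ lies in at least $L+1$ of them. Therefore $Ax\le\frac1{L+1}\sum_iA_ix$ entrywise, where $A_i$ is the distance-$L$ matrix of the $i$-th forest.

Root a forest, and let $J_j(y,w)$ indicate that $w$ is the $j$-th ancestor of $y$. Tameness gives $\|J_j\|^2\le L^2d^j$. Entrywise $A_i\le\sum_{j=0}^LJ_jJ_{L-j}^\top$, so $\|A_i\|\le(L+1)L^2d^{L/2}$. Thus $\|Ax\|\le\rho\|x\|$. ∎

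**Lemma 3.2.** *Whp over $G^*$, with probability at least $0.9$ over $\psi$, there is $\alpha^*$ with $\|\alpha^*\|^2=\tilde O(m)$ for which $\frac1n\sum_x(\langle\psi(x),\alpha^*\rangle-\bar z(x))^2$ is negligible.*

*Proof.* Apply Theorem 1.5 to $f=\chi/k$, and rescale $\alpha$ by $k/(\ell^2\mu^L)$. This approximates $A\chi/(\ell^2\mu^L)$ with mean squared error $O(e^{-2\ell^2})+O_L(\sqrt\varepsilon)$.

We have $(A\chi)(x)=\mu^Lz(x)$ unless one of two things happens: the $2L$-ball of $x$ in $G^*$ contains a cycle or an endpoint of a changed edge, or the $L$-ball contains a vertex that is not tame in $G^*$. By Lemma 2.1(1) and (2), the fraction of such $x$ is $e^{-\Omega(L^2)}+O_L(\sqrt\varepsilon)$. At these vertices, $|(A\chi)(x)/\mu^L|\le e^{O(L)}$ and $|\bar z(x)|\le1$. So their contribution is negligible. ∎

**Lemma 3.3.** *Whp the following hold.*

1. *For all $g:V\to[-1,1]$, we have $\Psi(g)=d_2\lambda\|\mathrm{cor}(g)\|^2\pm O(d_1^{-\ell/2})$.*
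2. *$\|\mathrm{cor}(\bar z)\|=\Omega(\lambda^\ell/\ell^2)$.*

*Proof.* Define $\pi^*$ like $\pi$, but in $G^*$ and without the degree condition. The endpoints of changed edges and the vertices of $G^*$-degree above $\Delta$ form a negligible fraction of $V$. By Lemma 2.1(2), so do the vertices within distance $\ell+1$ of them. By Cauchy–Schwarz, so do the edges of $G^*$ at those vertices. Elsewhere $\pi=\pi^*$. Replacing $(G,\pi)$ by $(G^*,\pi^*)$ therefore changes $\Psi(g)$ and $\mathrm{cor}(g)$ negligibly, uniformly in $g$. We make this replacement.

(1) Condition on the labels, the centers and the training edges. These fix $\pi^*$, and the test edges are still independent.

Consider the bilinear form $\Psi(g,g')$ for two fixed sign functions on the centers. Its mean is $d_2\lambda\langle\mathrm{cor}(g),\mathrm{cor}(g')\rangle+o(1)$. By Bernstein's inequality, it deviates by more than $Cd_1^{-\ell/2}$ with probability $\exp(-\Omega(C^2d_1^{-\ell}n))$. There are at most $2d_1^{-\ell}n$ centers, so a union bound applies for a large constant $C$. Bilinearity extends the bound to all $[-1,1]$-valued functions.

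(2) Work on the tree, with root $u$. The number of vertices at training distance $\ell$, divided by $d_1^\ell$, has mean $1$ and bounded variance. Hence $\pi^*(u)\ne\bot$ with probability $\Omega(1)$.

If $\pi^*(u)=x$, then, given the tree and its marks,
$$\mathbb E[\chi(u)z(x)]=(k-1)\mu^{-L}\sum_{y:\,\mathrm{dist}(x,y)=L}\lambda^{\mathrm{dist}(u,y)} .$$
All exponents are even, so all terms are positive. The descendants of $x$ alone contribute $(k-1)\lambda^\ell$ in expectation. By local convergence, $\frac1n\sum_u\chi(u)z(\pi^*(u))=\Omega(\lambda^\ell)$. By Cauchy–Schwarz, replacing $z$ by $\ell^2\bar z$ changes this negligibly. ∎

**Proof of Theorem 1.3.** Because $d_1\lambda^4>1$, the error $d_1^{-\ell/2}$ is exponentially smaller than $\lambda^{2\ell}$ as $\ell$ grows. Lemma 3.3 thus gives $\mathrm{sgn}(\lambda)\Psi(\bar z)=\Omega(\lambda^{2\ell}/\ell^4)$.

*A good solution exists.* Regard $\bar z$ as a vector on the $2N$ sampled points. By Hoeffding's inequality, $\bar z^\top Q\bar z=\Omega(\lambda^{2\ell}N/\ell^4)$. Also,
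$$\bar z^\top R\bar z=\min_\alpha\big(\|\bar z-F\alpha\|^2+\|\alpha\|^2\big).$$
By Lemma 3.2 and Markov's inequality, this is a negligible multiple of $N$ with probability at least $0.8$. In that case $\bar z^\top(Q-aR)\bar z=\Omega(\lambda^{2\ell}N/\ell^4)$.

*The algorithm finds one.* Since $\|Q\|\le\Delta$ and $\|R\|\le1$, Lemma 2.2 applies with $\log(1/\gamma)=O(\ell^2)$. It gives $w^\top(Q-aR)w=\Omega(\lambda^{2\ell}N/\ell^6)$. In particular,
$$\|w-FF^\top Rw\|^2=\|Rw\|^2\le w^\top Rw\le2\Delta N/a .$$
Clipping $FF^\top Rw$ only moves it closer to $w$. So on the sample, $g^\top Qg\ge w^\top Qw-O(\Delta^{3/2}a^{-1/2}N)=\Omega(\lambda^{2\ell}N/\ell^6)$. Whp this happens in at least one repetition.

*The solution generalizes.* Clipped linear functions of $s$ variables have $L^1$ covering numbers $(1/\eta)^{O(s)}$ under every distribution [Hau92]. The same then holds for the products $\xi g(X)g(X')$. Since $N\ge s\log n$, their empirical means are uniformly within any fixed constant of $\Psi(g)$, except with probability $e^{-\Omega_{\ell}(N)}$.

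Hence the final $g$ has $\mathrm{sgn}(\lambda)\Psi(g)=\Omega(\lambda^{2\ell}/\ell^6)$. Lemma 3.3(1) gives $\|\mathrm{cor}(g)\|^2=\Omega(\lambda^{2\ell}/\ell^6)$. Finally, $\frac1n\sum_{u\in P_1}\mathbf v_{\sigma(u)}=\mathrm{cor}(g)/2+o(1)$ whp. This proves item 3.

*Running time.* We have $(4D)^r\le n^t$, which gives item 2. As $L\to\infty$,
$$\frac{\log(\tau^4/4\rho^4)}{\log4D}\to\log_d(d^2\lambda^4)=1+\beta .$$
So for large $L$ we have $n^{\Omega(1)}\le m\le n^{1-(1+\beta)t+\delta/2}$.

To multiply by $R$, we solve a system with matrix $I+FF^\top$ by randomized coordinate descent. Each step shrinks the expected energy error by the factor $1-\lambda_{\min}/\mathrm{trace}\le1-1/(4N)$ [LL10]. If we maintain $F^\top$ times the iterate, each step reads one row of $F$. A product therefore takes time $\tilde O(Nn^t)$. Preprocessing takes time $\tilde O(mn^t)=O(n^{1-\beta t+\delta})$. ∎

## 4 Local Spectral Features: Proof of Theorem 1.5

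### 4.1 Pruning by Collisions

We construct $V=V_0\supseteq\dots\supseteq V_r$. Let $P_h$ be the coordinate projection onto $V_h$, and define
$$\Phi_0=I,\qquad\Phi_h=P_hA\Phi_{h-1},\qquad M_h=\Phi_h\Phi_h^\top,\qquad\theta_h=(4\rho^4)^h/\epsilon .$$
For $h\ge1$, put $\tilde M_h=AM_{h-1}A$, so that $M_h=P_h\tilde M_hP_h$. Put $\tilde M_0=I$.

Write a walk of length $2h$ from $w$ as
$$w,\ x_{h-1},\dots,x_1,\ x_0,\ x_1',\dots,x_{h-1}',\ y .$$
It is *$j$-valid* if $x_i\in V_i$ for all $i<h$, and $x_i'\in V_i$ for all $1\le i\le j$. The number of $j$-valid walks from $w$ to $y$ is the $(y,w)$ entry of $A^{h-j}\Phi_j\Phi_{h-1}^\top A$. For $j=h-1$, this matrix is $\tilde M_h$.

> **Test$(w,h)$**, for $w\in V_{h-1}$, with independent randomness for each pair $(w,h)$.
> 1. Sample walks of length $2h$ from $w$, so that each occurs an independent Poisson$(\theta_h^{-1/2})$ number of times.
> 2. For $j=0,\dots,h-1$, let $\mathcal W_j$ be the multiset of $j$-valid samples that share their endpoint with another $j$-valid sample. If $|\mathcal W_j|>D^{h-1-j}$, stop and *fail*.
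>
> The set $V_h$ consists of the vertices of $V_{h-1}$ that do not fail.

**Lemma 4.1.** *With probability $1-n^{-\Omega(1)}$, membership of every vertex in every $V_h$ can be decided in time $\tilde O((4D)^h)$. In the same time we can list $\Phi_h^\top e_x$.*

*Proof.* Sample by drawing uniform sequences in $[D]^{2h}$ and discarding those that do not define a walk. Their number is Poisson with mean $D^{2h}\theta_h^{-1/2}\le D^h$. So we may assume that every test draws $\tilde O(D^h)$ sequences.

Let $C_h$ be the cost at level $h$. At most $D^{h-j}$ distinct vertices occur as $x_j$. To compute $\mathcal W_j$, we need to check $x'_j$ only for the walks in $\mathcal W_{j-1}$, and there are at most $D^{h-j}$ of these. Hence
$$C_h\le C_{h-1}+\tilde O(D^h)+2\sum_{j<h}D^{h-j}C_j .$$
Since $\frac1{4D}+2\sum_{i\ge1}4^{-i}\le\frac{11}{12}$, induction gives $C_h=\tilde O((4D)^h)$. Listing $\Phi_h^\top e_x$ costs $\tilde O(\sum_{j\le h}D^{h-j}(4D)^j)$. ∎

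Define the *scores* $u_h(w)=\|\tilde M_he_w\|^2/\theta_h$, and let $U_h=\sum_wu_h(w)$. Then $U_0=\epsilon n$ and
$$\|M_he_w\|^2\le\theta_hu_h(w)\mathbf 1[w\in V_h].\tag{2}$$

**Lemma 4.2.** *Condition on the levels below $h$. Let $w\in V_{h-1}$, and write $u=u_h(w)$. Then*
$$\Pr[w\in V_h]\le e^{-u/(2+2\sqrt u)},\qquad u\Pr[w\in V_h]\le32\Pr[w\notin V_h].$$

*Proof.* The numbers of $(h-1)$-valid samples ending at the vertices $y$ are independent Poisson variables. Their means $c_y$ satisfy $\sum_yc_y^2=u$. To pass the test, all these numbers must be at most $1$. This has probability $p=\prod_y(1+c_y)e^{-c_y}$.

Since $c-\log(1+c)\ge c^2/(2+2c)$ and $c_y\le\sqrt u$, the first bound follows. It implies $1/p\ge1+u/32$, as one checks separately for $u\le1$ and $u\ge1$. Thus $up\le32(1-p)$. ∎

**Lemma 4.3.** *We have $\mathbb E|V\setminus V_r|\le68D^4\epsilon n$.*

*Proof.* We first bound $\Sigma=\sum_{h=0}^r\mathbb EU_h$. Let $B'$ consist of $B$ and its neighbors, so $|B'|\le2D\epsilon n$. By Cauchy–Schwarz,
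$$\|\tilde M_{h+1}\|_F^2=\mathrm{tr}(A^2M_hA^2M_h)\le\|A^2M_h\|_F^2 .$$

For $h<r$, each column of $M_h$ has at most $D^{2h}$ nonzero entries. Split the column into its parts on and off $B'$. To the part off $B'$ we can apply (1) twice. For the other part we use $\|A\|\le D$. Since $M_h$ is symmetric,
$$\|A^2M_h\|_F^2\le2\rho^4\|M_h\|_F^2+2D^4\sum_{b\in B'}\|M_he_b\|^2 .$$
By (2) and $\rho^2\ge D$, this gives
$$U_{h+1}\le\frac12U_h+\frac{D^2}2\sum_{b\in B'}u_h(b)\mathbf 1[b\in V_h].$$

A vertex is deleted at most once. So Lemma 4.2 gives $\sum_{h\ge0}\mathbb E\big[u_h(b)\mathbf 1[b\in V_h]\big]\le33$ for each $b$. Summing over $h$, we get $\Sigma\le\epsilon n+\Sigma/2+33D^3\epsilon n$. Hence $\Sigma\le68D^3\epsilon n$.

Next we count failures, conditioning on the levels below $h$. A Poisson variable $Y$ of mean $c$ has $\mathbb E[Y\mathbf 1[Y\ge2]]\le c^2$. Therefore
$$\sum_w\mathbb E|\mathcal W_j|\le\frac{\|A^{h-j}\Phi_j\Phi_{h-1}^\top A\|_F^2}{\theta_h}\le\frac{D^{2(h-j)}\|M_j\|_F\|\tilde M_h\|_F}{\theta_h}\le\Big(\frac D2\Big)^{h-j}\sqrt{U_jU_h}.$$
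The second step uses $\|XY^\top\|_F^2\le\|XX^\top\|_F\|YY^\top\|_F$, with $X=\Phi_j$ and $Y=A\Phi_{h-1}$. The third uses $\sqrt{\theta_j/\theta_h}\le(2D)^{-(h-j)}$.

By Markov's inequality, the expected number of failures at stage $j$ of level $h$ is at most $D2^{-(h-j)}(U_j+U_h)/2$. Summing over $j<h\le r$ gives at most $D\Sigma$. ∎

### 4.2 The Signal Survives

**Lemma 4.4.** *If $y$ is supported on $V_r$ and $y^\top M_ry\le\tau^{2r}\|y\|^2$, then $\|P_rAy\|\le\tau\|y\|$.*

*Proof.* Put $y_r=y$ and $y_{h-1}=P_{h-1}Ay_h$, so that $y_0=\Phi_r^\top y$. For $h\ge2$, the vector $y_h$ is supported on $V_{h-2}$. Hence
$$\|y_{h-1}\|^2=\langle Ay_{h-1},y_h\rangle=\langle y_{h-2},y_h\rangle\le\|y_{h-2}\|\,\|y_h\| .$$
So the ratios $\|y_{h-1}\|/\|y_h\|$ do not decrease as $h$ decreases. If $\|P_rAy\|>\tau\|y\|$, the first ratio exceeds $\tau$. Then $y^\top M_ry=\|y_0\|^2>\tau^{2r}\|y\|^2$, a contradiction. ∎

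**Proof of Theorem 1.5.** Write $M=M_r$ and $P=P_r$. By Lemma 4.2 and (2), with probability $1-n^{-\Omega(1)}$ every column satisfies $\|Me_x\|^2\le\theta_r\log^3n$.

*The features.* Put each vertex in a set $S$ independently with probability $q=\min\{1,(4\rho^4/\tau^4)^r\log^4n\}$. Let $\psi_0(x)=(M(x,y))_{y\in S}$ and $\Lambda^2=q\theta_r\log^4n$. Set $\psi(x)=\psi_0(x)/\Lambda$ if $\|\psi_0(x)\|\le\Lambda$, and $\psi(x)=0$ otherwise. By Markov's inequality, only $o(n)$ vertices are zeroed in expectation.

We compute $\Phi_r^\top e_y$ for all $y\in S$, and index the nonzero entries by coordinate. Since $qD^r\le\log^4n$, each coordinate has $\tilde O(1)$ entries, with probability $1-n^{-\Omega(1)}$. As $M(x,y)=\langle\Phi_r^\top e_x,\Phi_r^\top e_y\rangle$, Lemma 4.1 gives the time bounds.

*The approximation.* Let $b=PAPf$. It agrees with $Af$ except on $V\setminus V_r$ and its neighbors. By Lemma 4.3, $\mathbb E\|b-Af\|^2=O(D^7\epsilon n)$.

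View $M$ as an operator on $\mathbb R^{V_r}$. Write $b=y+Mw$, where $y$ is the projection of $b$ onto the eigenvalues at most $\tau^{2r}$. We can take $\|w\|\le\tau^{-2r}\|b\|\le\tau^{-2r}D\sqrt n$. By Lemma 4.4,
$$\|y\|^2=\langle y,b\rangle=\langle PAy,f\rangle\le\tau\|y\|\sqrt n ,$$
so $\|y\|^2\le\tau^2n$.

Let $\hat w$ be $w/q$ on $S$ and zero elsewhere. If $q=1$, then $\hat w=w$. Otherwise,
$$\mathbb E_S\|M(\hat w-w)\|^2\le\frac1q\sum_xw_x^2\|Me_x\|^2\le\frac{D^2n}{\epsilon\log n}=o(n).$$
Take $\alpha=\Lambda\hat w$. Then $\mathbb E_S\|\alpha\|^2=\theta_r\|w\|^2\log^4n=\tilde O(m)$. At every vertex that is not zeroed, $\langle\psi(x),\alpha\rangle=(M\hat w)(x)$. Each zeroed vertex contributes at most $D^2$ to the squared error. Markov's inequality completes the proof. ∎

## 5 The Lower Bound: Proof of Theorem 1.4

Notation introduced in this section is local to it.

### 5.1 A Collision Game

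Let $\nu=\lceil n\log n\rceil$. A player adaptively creates *nodes*, each a new root or a child of an existing node. Each node $u$ has a hidden label $\sigma_u\in\mathbb Z_k$ and an independent uniform hash in $[\nu]$. Under $\mathbb P_\lambda$, the labels follow the broadcast rule on each tree. Under $\mathbb P_0$, they are independent and uniform.

If the hash of a new node $u$ first appeared at an earlier node $u'$, we add a *collision edge* $e=uu'$. The player then learns $u'$ and $y_e=\sigma_u-\sigma_{u'}$. Let $\mathcal H$ be the multigraph of tree and collision edges.

**Proposition 5.1.** *Fix $b>1$, $\beta'\in(0,1)$ and $\delta>0$, with $\lambda^2<\vartheta:=b^{-(1-\beta')/2}$. Let $Q,T\ge1$ be integers with $QT^{\beta'}\le n^{1-\delta}$. Suppose the player creates at most $Q$ nodes, and no node ever has more than $b^j\log^4n$ descendants at depth $j$. Then every event $\mathcal S$ determined by the player's view satisfies*
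$$\mathbb P_\lambda(\mathcal S)\le o(1)+e^{\tilde O(1+Q/T)}\sqrt{\mathbb P_0(\mathcal S)} .$$
*The same holds if $\lambda$ is replaced by a sequence $\lambda_n\to\lambda$.*

Fix $\vartheta_0\in(\lambda^2,\vartheta)$. For an edge set $\Gamma$, let $\ell(\Gamma)$ and $s(\Gamma)$ count its tree edges and collision edges. Give a $\mathbb Z_k$-valued flow on $\mathcal H$ with support $\Gamma$ the weight $\vartheta_0^{\ell(\Gamma)}(\log^2n)^{s(\Gamma)}$. Let $Z(\xi)$ be the total weight of the flows with divergence $\xi$, and let $Z=Z(0)\ge1$.

**Lemma 5.2.** *The likelihood ratio $\mathcal L$ of the player's view satisfies $\mathbb E_0[\mathcal L^2/Z]\le2$.*

*Proof.* Let $\omega=e^{2\pi i/k}$. At each time, define
$$N(\xi)=\mathbb E_\sigma\Big[\omega^{\langle\xi,\sigma\rangle}\prod_{e=uu'}k\mathbf 1[\sigma_u-\sigma_{u'}=y_e]\Big],$$
where $\sigma$ is broadcast on the current forest. Then $\mathcal L=N(0)$.

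Let $\varrho(\xi)=|N(\xi)|^2/Z(\xi)$, with $0/0=0$. The recursions below show that $Z(\xi)=0$ implies $N(\xi)=0$. We track $\sum_\xi\varrho(\xi)^r$, where $r=\lceil C\log n\rceil$ for a large constant $C$. Initially it equals $1$.

- A new root does not change it.
- For a new child of $w$ and $j\ne0$, we have $N'(\xi,j)=\lambda N(\xi+je_w)$ and $Z'(\xi,j)=\vartheta_0Z(\xi+je_w)$. The sum grows by the factor $1+(k-1)(\lambda^2/\vartheta_0)^r\le1+n^{-2}$.
- For a collision edge $uu'$, put $\xi_j=\xi+j(e_u-e_{u'})$. Then $N'(\xi)=\sum_j\omega^{-jy}N(\xi_j)$ and $Z'(\xi)=Z(\xi)+\log^2n\sum_{j\ne0}Z(\xi_j)$. Under $\mathbb P_0$, the value $y$ is uniform given the past.

To handle the last case, let $X$ be a complex random variable with mean zero and $|X|\le c$. Then $|z+X|^2\le|z|^2+c^2+2\,\mathrm{Re}(\bar zX)$. Convexity and Bonami's two-point inequality give
$$\mathbb E|z+X|^{2r}\le\tfrac12\big((|z|+c)^{2r}+(|z|-c)^{2r}\big)\le(|z|^2+2rc^2)^r .$$
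Apply this with $z=N(\xi)$ and $c^2=k\sum_{j\ne0}|N(\xi_j)|^2$. The ratio $(|z|^2+2rc^2)/Z'(\xi)$ is a convex combination of $\varrho(\xi)$ and the numbers $2rk\varrho(\xi_j)/\log^2n$. Hence
$$\mathbb E_0\,\varrho'(\xi)^r\le\varrho(\xi)^r+(2rk/\log^2n)^r\sum_{j\ne0}\varrho(\xi_j)^r .$$
So the expected sum again grows by a factor of at most $1+n^{-2}$. There are at most $2n$ steps, so $\mathbb E_0\varrho(0)^r\le2$. ∎

By Cauchy–Schwarz, $\mathbb P_\lambda(\mathcal S\cap\{Z\le Z_0\})\le\sqrt{2Z_0\mathbb P_0(\mathcal S)}$. Proposition 5.1 follows once we show that $\log Z=\tilde O(1+Q/T)$ whp under $\mathbb P_\lambda$.

### 5.2 Counting Flows

**Lemma 5.3.** *Whp, $\mathcal H$ has maximum degree $\tilde O(1)$, and every bridgeless subgraph $\Gamma$ has $s(\Gamma)=O(\ell(\Gamma)/\sqrt{\log n})$.*

*Proof.* Let $L_0=\lfloor\sqrt{\log n}\rfloor$ and $s_0=\lceil3/\delta\rceil$. Consider a connected subgraph with at most $L_0$ edges, of which $s\le s_0$ are collision edges. Suppose its tree edges form $c\le s+1$ subtrees, counting single nodes.

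Describe each collision endpoint by the creation time of the top of its subtree and by its address below that top. There are $Q^cn^{o(1)}$ descriptions. A described node is recognized before its hash is drawn. So all $s$ collisions occur with probability at most $\nu^{-s}$.

A cycle has $c=s\ge1$. By a union bound, whp no such subgraph is a cycle, and none has $s=s_0$. This bounds the degrees.

Every component of $\Gamma$ now has more than $L_0$ edges. Cut a closed walk that uses each of its edges twice into pieces of length at most $L_0$. Each piece has fewer than $s_0$ collision edges, so $s(\Gamma)\le3s_0|\Gamma|/L_0$. ∎

Choose $j_*=O(\log n)$ with $\vartheta^{j_*}\le n^{-2}$. Call a node *heavy* if it has more than $T$ descendants at some depth $j\le j_*$. There are at most $(j_*+1)Q/T$ heavy nodes. So the set $E_0$ of edges meeting them has size $\tilde O(Q/T)$ whp.

Put $\zeta=\log^{-4}n$ and $w(\Gamma)=\vartheta^{\ell(\Gamma)}\zeta^{s(\Gamma)}$. Let $\partial\Gamma$ be the set of nodes of odd degree in $\Gamma$.

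**Lemma 5.4.** *Whp, for every node set $W$,*
$$\sum_{\Gamma:\ \Gamma\cap E_0=\emptyset,\ \partial\Gamma\subseteq W}w(\Gamma)\zeta^{|\partial\Gamma|}\le e^{1+c_0\zeta|W|},\qquad\text{where } c_0=e/(1-\vartheta).$$

*Proof.* Let $D_j(x)$ be the set of depth-$j$ descendants of $x$. If $j\le j_*$, keep only the first $T$ created. Define vectors $a_u$ by $a_u(x)=\vartheta^j$ if $u\in D_j(x)$, and zero otherwise. Let
$$\mathcal C=\sum_{\text{collisions }uu'}(a_ua_{u'}^\top+a_{u'}a_u^\top).$$
A tree path goes up to a top and then down. So powers of $\zeta\mathcal C$ bound the weights of paths that avoid heavy nodes.

*Two norm bounds.* For weights $c_u\ge0$, the matrix with columns $\sqrt{c_u}\,a_u$ has norm at most
$$\sum_j\vartheta^j\max_x\Big(\sum_{u\in D_j(x)}c_u\Big)^{1/2},\tag{3}$$
because each $u$ has at most one $j$-th ancestor. For $j\le j_*$, the bound $\bar D_j=\min(T,b^j\log^4n)$ on $|D_j(x)|$ satisfies $\vartheta^{2j}\bar D_j\le T^{\beta'}\log^4n$. For the weights used below, the terms with $j>j_*$ sum to at most $1$.

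Taking $c_u=1$ gives $\|\sum_ua_u\|^2=\tilde O(QT^{\beta'})$.

Next let $c_u$ be the number of collision edges at $u$. For $j\le j_*$, the sum over $D_j(x)$ grows by at most $2$ per step, and its conditional expected increments total at most $2Q\bar D_j/\nu$. By the Chernoff bound for adapted sequences, whp all these sums are $O(Q\bar D_j/\nu+\log n)$. Then (3) is $O(\log^{3/2}n)$. Since $|x^\top\mathcal Cx|\le\sum_uc_u\langle a_u,x\rangle^2$, we get $\|\zeta\mathcal C\|\le1/2$.

*Cycles.* Consider the cycles that avoid heavy nodes and whose last-created node is $u$. They all use the collision edge $uu'$ created with $u$. Their total weight is at most $a_u^\top\sum_{s\ge0}(\zeta\mathcal C)^sa_{u'}$, with $\mathcal C$ taken just before that edge is added.

Each $u'$ is hit with probability at most $1/\nu$, and the entries of $\mathcal C$ only grow. Stop the process if $\|\zeta\mathcal C\|$ exceeds $1/2$. The expected sum of these bounds is then at most $\frac2\nu\tilde O(QT^{\beta'})=o(1)$. So whp the cycles have total weight at most $1$.

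*The sum.* Decompose $\Gamma$ into cycles and paths, with each node of $\partial\Gamma$ ending exactly one path. The sets of cycles contribute a factor of at most $e$.

Each path consists of an ascent from each end and, if it has a collision edge, a *core* joining the tops of the two ascents. Fix $\partial\Gamma$ and the ascents, and let $X$ be the set of their tops. The sets of cores contribute at most
$$\exp\Big(\mathbf 1_X^\top\sum_{s\ge1}(\zeta\mathcal C)^s\mathbf 1_X\Big)\le e^{|X|}\le e^{|\partial\Gamma|}.$$
An ascent is determined by its start and its length. So the paths contribute at most $(1+\zeta e\sum_j\vartheta^j)^{|W|}\le e^{c_0\zeta|W|}$. ∎

**Proof of Proposition 5.1.** The support $\Gamma$ of a flow with zero divergence is bridgeless. It supports at most $k^{s}$ such flows, where $s=s(\Gamma)$, because the values on collision edges determine the rest.

By Jaeger's theorem [Jae79], a bridgeless multigraph is a union $\Gamma_1\cup\Gamma_2\cup\Gamma_3$ of subgraphs with all degrees even. Put
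$$\Gamma_0'=\Gamma\cap E_0,\qquad\Gamma_i'=\Gamma_i\setminus(\Gamma_0'\cup\dots\cup\Gamma_{i-1}').$$
Let $W_i$ be the node set of $\Gamma'_0\cup\dots\cup\Gamma'_{i-1}$. Then $\partial\Gamma_i'\subseteq W_i$ and $|W_i|\le2|\Gamma|$.

A node of $\partial\Gamma_i'$ either meets $\Gamma_0'$ or has degree at least $3$ in $\Gamma$. At most $2s$ nodes have such degree, since $\Gamma$ has minimum degree $2$ and its tree edges form a forest. So $|\partial\Gamma_i'|\le2s+2|\Gamma_0'|$. Writing $\ell=\ell(\Gamma)$, we get
$$\zeta^{-6|\Gamma_0'|}\prod_{i=1}^3w(\Gamma_i')\zeta^{|\partial\Gamma_i'|}e^{-c_0\zeta|W_i|}\ \ge\ \vartheta^\ell\zeta^{7s}e^{-6c_0\zeta(\ell+s)}\ \ge\ \vartheta_0^\ell(k\log^2n)^s .$$
The last step uses Lemma 5.3 and $\vartheta>\vartheta_0$.

Now sum the left side over $\Gamma_3'$, $\Gamma_2'$ and $\Gamma_1'$ in turn, using Lemma 5.4, and then over $\Gamma_0'\subseteq E_0$. This gives $Z\le e^3(1+\zeta^{-6})^{|E_0|}$, as required. ∎

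### 5.3 From the Game to Oracles

**Proof of Theorem 1.4.** We may assume $p\ge t$. Choose $\beta'\in(\max(\beta,0),1)$ and $\delta>0$ with $p+\beta't<1-3\delta$. Choose $b>d$ so close to $d$ that $\lambda^2<b^{-(1-\beta')/2}$.

*Simulating the graph.* Place the $n$ vertices in the *cells* $\mathbb Z_k\times[\nu]$ by a uniformly random injection. Label each vertex by the first coordinate of its cell. These labels are within total variation $O(n/\nu)=o(1)$ of independent uniform labels [DF80].

A node sits in the cell given by its label and its hash. The player knows which nodes share a cell, so it can sample the injection lazily. On the first visit to a cell, it decides with the correct conditional probability whether the cell is occupied, and by which unplaced vertex. To place a specified new vertex, it creates roots until one lands in an unvisited cell.

Choose $d_n\to d$ and $\lambda_n\to\lambda$ so that the edge probabilities equal $1-\exp(-\frac{d_n}n(1+\lambda_n\langle\mathbf v_a,\mathbf v_{a'}\rangle))$. To reveal the neighbors of $x$, the player creates Poisson$(d_nk\nu/n)$ children of the first node in the cell of $x$. It joins $x$ to each other vertex whose cell is hit and whose neighbors have not been revealed. Under $\mathbb P_{\lambda_n}$ this generates the block model. Under $\mathbb P_0$ it generates a graph that is independent of the labels.

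*The test.* The player runs the preprocessing of the oracle. Then it repeats the following $J=\lceil n^{p-t+\delta}\rceil$ times.

1. Create roots until one lands on a vertex $x_i$.
2. Create children of that root until one lands on a vertex $y_i$.
3. Create roots until one lands on a vertex $y_i'$.
4. Compute $Y_i=\mathrm{SameCluster}(x_i,y_i)-\mathrm{SameCluster}(x_i,y_i')$.

Given the graph, the injection and the oracle's tape, the $Y_i$ are independent and identically distributed. Their mean is $0$ under $\mathbb P_0$, and it is $\lambda\cdot\mathrm{adv}+o(1)$ under $\mathbb P_{\lambda_n}$.

*The size bounds.* Whp each probe and each triple $x_i,y_i,y_i'$ needs $O(\log^2n)$ nodes, so $Q=\tilde O(n^{p+\delta})$. Only the first nodes of occupied cells and the roots from step 1 get children.

A new node is the first in an occupied cell with conditional probability at most $n/(k\nu-Q)$. So the number of such children of a node is dominated by Poisson$(d+o(1))$, plus one for the roots from step 1. Apply Lemma 2.1(1) with a mean between $d$ and $b$, and take a union bound. Whp every node has $O(b^j\log n)$ such descendants at depth $j$, and hence at most $b^j\log^4n$ descendants at depth $j$ in all. The player aborts if it is about to violate a size bound.

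*Conclusion.* Fix $c>0$. Let $\mathcal S$ be the event that the player does not abort and $|\sum_iY_i|\ge cJ$. By Hoeffding's inequality, $\mathbb P_0(\mathcal S)\le2e^{-c^2J/8}$.

Take $T=\lceil n^{t+\delta}\rceil$. Then $QT^{\beta'}\le n^{1-\delta}$ and $\tilde O(1+Q/T)=o(J)$. Proposition 5.1 gives $\mathbb P_{\lambda_n}(\mathcal S)=o(1)$. Since $c$ is arbitrary and $\lambda\ne0$, we conclude that $\mathrm{adv}\to0$ in probability. ∎

## 6 Conclusions

In the sparse block model, a constant fraction of adversarial edges does not move the threshold for sublinear-time clustering oracles. For query times up to $\sqrt n$, it changes the optimal preprocessing exponent by an amount that tends to zero with the corruption rate.

Two questions remain open. The first is the robust trade-off for query times above $\sqrt n$. Theorem 1.4 leaves room for time $n^{1/(1+\beta)}$ in both phases, but our pruning analysis needs the sparsity in (1), which fails beyond $t=1/2$. The second is whether a robust oracle can match the optimal accuracy of algorithms that read the whole graph.

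## Appendix A. Proof of Lemma 2.2

Append a dummy coordinate on which $C$ and all penalty matrices vanish. This lets us compare with matrices of trace at most $N$. Put $K=100/\gamma^2$ and $\eta=1/\sqrt{\log N}$. For $i\le\lceil\log^2N\rceil$, define
$$H_i=\sum_{j<i}(C-KE_j),\qquad Y_i=Ne^{\eta H_i}/\mathrm{tr}\,e^{\eta H_i}.$$
Here $E_j$ is the diagonal $0/1$ matrix marking the coordinates $x$ at which an estimate of $Y_j(x,x)$ exceeds $1$.

Using a Taylor series of polylogarithmic degree, we can apply $e^{\eta H_i/2}$ to Gaussian vectors. Polylogarithmically many such vectors whp estimate the trace and all diagonal entries within a factor $1\pm o(1)$. They also give samples from $\mathcal N(0,Y_i)$, up to the same factor.

By the regret bound for matrix multiplicative weights [AK16], the average of $\langle C-KE_i,Y_i\rangle$ is at least that of $z^\top(C-KE_i)z$, minus $o(N)$. Since $z^\top E_iz\le\mathrm{tr}\,E_i$, some $Y=Y_i$ satisfies
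$$\langle C,Y\rangle-K\sum_x(Y(x,x)-1)_+\ge\gamma N-o(N).$$
Thus $\langle C,Y\rangle\ge\gamma N-o(N)$. The diagonal entries above $2$ sum to at most $2N/K+o(N)$.

Let $g\sim\mathcal N(0,Y)$, and let $g'$ be its truncation to $[-M,M]$, where $M$ is a large constant multiple of $\sqrt{\log(1/\gamma)}$. Gaussian tail bounds give $\mathbb E\|g-g'\|^2\le\gamma^2N/16$. Since $\mathbb E\|g'\|^2\le\mathbb E\|g\|^2\le N$, Cauchy–Schwarz gives $\mathbb E[g'^\top Cg']\ge\gamma N/2-o(N)$.

The value $g'^\top Cg'$ is always at most $M^2N$. So whp one of polylogarithmically many samples reaches $\gamma N/4$. Output $g'/M$ for the best sample over all $i$. ∎
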